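# Finite-dimensional cohomology of involutive structures on compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all left-invariant involutive structures on a compact connected Lie group whose bigraded cohomology is finite-dimensional. They are the subalgebras that lie between a parabolic subalgebra and its derived algebra and satisfy a division condition. They are also exactly the structures whose cohomology is computed by left-invariant forms in all bidegrees. In particular, every elliptic structure has this property. For CR structures of hypersurface type, including those of type CR1, we find the precise degrees in which the tangential Cauchy–Riemann cohomology is infinite-dimensional. The proofs use Kostant's Laplacian and localization at the fixed points of algebraic tori.

## 1. Introduction

An involutive structure on a compact manifold gives rise to differential complexes, of which the de Rham, Dolbeault and tangential Cauchy–Riemann complexes are the basic examples. Ellipticity forces their cohomology to be finite-dimensional. Without it, finiteness can fail for geometric reasons or because of small divisors. We identify both obstructions for left-invariant structures on compact Lie groups.

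Let $G$ be a compact connected Lie group with Lie algebra $\mathfrak g$. A left-invariant involutive structure on $G$ is a complex subalgebra $\mathfrak v\subset\mathfrak g_{\mathbb C}$. It is *elliptic* if $\mathfrak v+\overline{\mathfrak v}=\mathfrak g_{\mathbb C}$ and *CR* if $\mathfrak v\cap\overline{\mathfrak v}=0$. We write $H^{p,q}(G,\mathfrak v)$ for its cohomology with smooth coefficients, and $H^q=H^{0,q}$. The inclusion of left-invariant forms induces an injection
$$H^q\big(\mathfrak v,\textstyle\bigwedge^p(\mathfrak g_{\mathbb C}/\mathfrak v)^*\big)\longrightarrow H^{p,q}(G,\mathfrak v).\tag{1.1}$$

The question of when (1.1) is onto is raised in [A, J], and is listed as open for $p=0$ in [DJ]. For $p=0$, surjectivity is known for:

- complex structures [P];
- elliptic structures that generate a closed subgroup of the complexified group or have minimal rank (see [J, DJ] and the references there);
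- globally hypoelliptic real structures [AFJR].

The closest work is that of Jacobowitz, Jahnke, Novelli and Wehler [JJNW]. They prove surjectivity for $p=0$ when $\mathfrak v$ is a CR structure of hypersurface type satisfying a division condition. They state a converse for the class CR0 and leave the other class, CR1, open.

Our main result makes no assumption on $\mathfrak v$. We say that $\mathfrak v$ is of *parabolic type* if $[\mathfrak p,\mathfrak p]\subset\mathfrak v\subset\mathfrak p$ for a parabolic subalgebra $\mathfrak p\subset\mathfrak g_{\mathbb C}$, possibly $\mathfrak g_{\mathbb C}$ itself. Write $\mathfrak p\cap\overline{\mathfrak p}=\mathfrak z_{\mathbb C}\oplus\mathfrak s$, where $\mathfrak s$ is semisimple and the centre $\mathfrak z_{\mathbb C}$ is the complexified Lie algebra of a torus $Z\subset G$. Then $\mathfrak v=\mathfrak m\oplus[\mathfrak p,\mathfrak p]$, with *toral part* $\mathfrak m=\mathfrak v\cap\mathfrak z_{\mathbb C}$. The division condition asks for $C,\tau>0$ such that
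$$\|\nu|_{\mathfrak m}\|\ge C(1+|\nu|)^{-\tau}\quad\text{for every nontrivial character $\nu$ of $Z$.}\tag{DC}$$
Here and below, characters are identified with their differentials. When $\mathfrak p$ is a Borel subalgebra, this is the condition of [JJNW].

**Theorem 1.1.** *For every complex subalgebra $\mathfrak v\subset\mathfrak g_{\mathbb C}$, the following are equivalent.*

1. *$H^{p,q}(G,\mathfrak v)$ is finite-dimensional for all $p,q$.*
2. *The map (1.1) is an isomorphism for all $p,q$.*
3. *$\mathfrak v$ is of parabolic type and its toral part satisfies (DC).*

*In this case $H^\bullet(G,\mathfrak v)\cong\bigwedge^\bullet\mathfrak m^*\otimes H^\bullet(\mathfrak s,\mathbb C)$.*

A CR structure of parabolic type has $\mathfrak s=0$. The theorem therefore extends the main result of [JJNW] to every CR codimension and every bidegree, and shows that there are no further examples. Elliptic complexes satisfy (1), so we also obtain the elliptic case with no closedness or rank hypothesis.

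**Corollary 1.2.** *For every left-invariant elliptic structure, (1.1) is an isomorphism in all bidegrees. These structures are exactly the subalgebras $\mathfrak m\oplus[\mathfrak p,\mathfrak p]$ with $\mathfrak m+\overline{\mathfrak m}=\mathfrak z_{\mathbb C}$.*

The second assertion parallels Wang's description of compact homogeneous complex manifolds [W].

For hypersurface type we can treat each degree separately. Let $G$ have rank $2m+1$. As recalled in Section 2.3, a CR0 structure determines a real line $\mathbb R\theta$ in the span of the characters of a maximal torus, and a CR1 structure determines a simple root $\alpha$. Put
$$q_\pm=\#\{\beta\in\Delta_+:\pm\langle\theta,\beta\rangle>0\},\qquad q_\alpha=\#\{\beta\in\Delta_+:\langle\alpha,\beta\rangle<0\}.$$

**Theorem 1.3.** *Let $\mathfrak v$ be a left-invariant CR structure of hypersurface type on an odd-dimensional group $G$. Let $I$ be the set of integers $q$ for which $H^q(G,\mathfrak v)$ is infinite-dimensional.*

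- *(a) If $\mathfrak v$ is CR0 and satisfies (DC), then $I=\emptyset$.*
- *(b) If $\mathfrak v$ is CR0 and $\mathbb R\theta$ contains a nontrivial character, then $I=[q_+,q_++m]\cup[q_-,q_-+m]$. Every $H^q(G,\mathfrak v)$ is Hausdorff.*
- *(c) For every other CR0 structure, $m\geq1$ and $I=[q_++1,q_++m]\cup[q_-+1,q_-+m]$. The space $H^q(G,\mathfrak v)$ is non-Hausdorff for $q\in I$, and is $\bigwedge^q\mathfrak m^*$ for $q\notin I$.*
- *(d) If $\mathfrak v$ is CR1, then $I=[q_\alpha,q_\alpha+m+1]$.*

Part (d) answers the question left open in [JJNW]. It follows that, in hypersurface type, the row $p=0$ already detects the conditions of Theorem 1.1. The same is true for two further classes. Let $\mathsf G$ be the complexification of $G$. The *algebraic hull* of $\mathfrak v$ is the smallest algebraic subgroup $\mathsf H\subset\mathsf G$ whose Lie algebra $\mathfrak h$ contains $\mathfrak v$.

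**Theorem 1.4.** *Assume one of the following.*

- *(A) $\mathfrak v$ is an ideal in the Lie algebra of a connected algebraic subgroup $\mathsf Q\subset\mathsf G$, and some cocharacter of $\mathsf Q$ has only positive weights on the Lie algebra of its unipotent radical.*
- *(B) $\mathfrak h\cap\mathfrak g=0$.*

*Then $H^{0,\bullet}(G,\mathfrak v)$ is finite-dimensional if and only if the conditions of Theorem 1.1 hold.*

Hypothesis (A) holds if $\mathfrak v$ is normalized by a Cartan subalgebra, or if $\mathfrak v=\overline{\mathfrak v}$. In both cases one takes for $\mathsf Q$ the identity component of the normalizer. We do not know whether the row $p=0$ suffices for every $\mathfrak v$.

Section 2 fixes notation and outlines the arguments. Section 3 states the results on Lie algebra cohomology that we use, and Section 4 contains the Fourier analysis. Section 5 shows that finiteness forces parabolic type. The three theorems are proved in Sections 6, 7 and 8.

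## 2. Involutive structures

Fix an invariant inner product on $\mathfrak g$ that equals the negative Killing form on $[\mathfrak g,\mathfrak g]$. For a maximal torus $\mathbb T$ with Lie algebra $\mathfrak t$, let $\Delta$ be the root system, $W$ the Weyl group, $\Delta_+$ a positive system and $\rho$ its half-sum. The irreducible representation of $G$ with highest weight $\lambda$ is denoted by $V_\lambda$.

### 2.1. The associated complexes

Let $\mathfrak g_{\mathbb C}$ act on $\mathscr C^\infty(G)$ by left-invariant vector fields, and put $E^p_{\mathfrak v}=\bigwedge^p(\mathfrak g_{\mathbb C}/\mathfrak v)^*$. The complex of $(p,\bullet)$-forms of $\mathfrak v$ is the Chevalley–Eilenberg complex $C^\bullet(\mathfrak v,\mathscr C^\infty(G)\otimes E^p_{\mathfrak v})$; see [HS, Theorems 1 and 2]. Thus
$$H^{p,q}(G,\mathfrak v)=H^q(\mathfrak v,\mathscr C^\infty(G)\otimes E^p_{\mathfrak v}).$$
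Each Peter–Weyl component $V_\lambda^*\otimes V_\lambda$ is a direct summand of the module $\mathscr C^\infty(G)$, with $\mathfrak g_{\mathbb C}$ acting on the second factor. Hence
$$\bigoplus_\lambda V_\lambda^*\otimes H^q(\mathfrak v,V_\lambda\otimes E^p_{\mathfrak v})\hookrightarrow H^{p,q}(G,\mathfrak v).\tag{2.1}$$

If $\mathfrak k$ is a subalgebra with $[\mathfrak k,\mathfrak k]\subset\mathfrak v\subset\mathfrak k$, then $E^p_{\mathfrak v}$ is a $\mathfrak k$-module. It has a filtration with quotients
$$E^i_{\mathfrak k}\otimes\textstyle\bigwedge^{p-i}(\mathfrak k/\mathfrak v)^*,\qquad 0\le i\le p,\tag{2.2}$$
in which the second factor is a trivial module. This applies to $\mathfrak k=\mathfrak h$, because $[\mathfrak h,\mathfrak h]=[\mathfrak v,\mathfrak v]$ by Chevalley's theorem [Bor, §7]. The hull $\mathsf H$ is connected.

### 2.2. Parabolic subalgebras and the division condition

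Given a parabolic subalgebra $\mathfrak p$, we choose $\mathbb T\subset G$ and $\Delta_+$ so that $\mathfrak p$ contains $\mathfrak t_{\mathbb C}$ and the positive root spaces. With $\mathfrak u$ the Lie algebra of the unipotent radical,
$$\mathfrak p=\mathfrak l\oplus\mathfrak u,\qquad\mathfrak l=\mathfrak z_{\mathbb C}\oplus\mathfrak s,\qquad[\mathfrak p,\mathfrak p]=\mathfrak s\oplus\mathfrak u.$$
Let $L\subset G$ be the compact connected subgroup with complexified Lie algebra $\mathfrak l$.

A *Liouville sequence* for $\mathfrak m\subset\mathfrak z_{\mathbb C}$ is a sequence of distinct characters $\nu_n$ of $Z$ such that
$$0<\|\nu_n|_{\mathfrak m}\|=O(|\nu_n|^{-k})\quad\text{for every }k.$$
If (DC) fails, then either a nontrivial character vanishes on $\mathfrak m$, or there is a Liouville sequence. Indeed, choose $\nu_n\ne0$ with $\|\nu_n|_{\mathfrak m}\|<(1+|\nu_n|)^{-n}$. A character that does not vanish on $\mathfrak m$ occurs only finitely often in this sequence.

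### 2.3. CR structures of hypersurface type

Suppose that $\dim\mathfrak t=2m+1$ and that $\mathfrak v\oplus\overline{\mathfrak v}$ has codimension one. By the classification of Charbonnel and Khalgui [CK], for suitable $\mathbb T$ and $\Delta_+$ one of the following holds. In both cases $\mathfrak m\subset\mathfrak t_{\mathbb C}$ has dimension $m$ and $\mathfrak m\cap\overline{\mathfrak m}=0$.

- **CR0:** $\mathfrak v=\mathfrak m\oplus\bigoplus_{\beta\in\Delta_+}\mathfrak g_\beta$. We choose $\theta\in i\mathfrak t^*$ with $\ker\theta=\mathfrak m\oplus\overline{\mathfrak m}$.
- **CR1:** $\mathfrak v=\mathfrak m\oplus\mathbb C(t+x)\oplus\bigoplus_{\beta\in\Delta_+\setminus\{\alpha\}}\mathfrak g_\beta$. Here $\alpha$ is simple, $\mathfrak m\subset\ker\alpha$, $0\ne t\in\mathfrak t$ and $0\ne x\in\mathfrak g_\alpha$.

### 2.4. Overview of the main arguments

For a structure of parabolic type, (DC) provides a homotopy that removes all cochains except the $L$-invariant ones. What remains is built from Dolbeault complexes of the Kähler manifold $G/L$, whose harmonic forms are invariant.

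For the converse, (2.1) turns finiteness into a statement about the algebraic variety $X=\mathsf G/\mathsf H$: all the spaces $H^q(X,\Omega^p_X)$ are finite-dimensional. This property passes to the fixed locus of any torus in $\mathsf H$. If $\mathsf H$ is not parabolic, some such fixed locus has a quasi-affine component of positive dimension, which is impossible.

Theorem 1.3 comes from Kostant's theorem, which tells us in which degree each small divisor appears.

## 3. Lie algebra cohomology

If $\mathfrak v$ is an ideal of $\mathfrak k$ and $M$ is a $\mathfrak k$-module, there is a spectral sequence [HS]
$$H^i(\mathfrak k/\mathfrak v,H^j(\mathfrak v,M))\Longrightarrow H^{i+j}(\mathfrak k,M).\tag{3.1}$$
So if $H^\bullet(\mathfrak v,M)$ is zero or finite-dimensional, the same is true of $H^\bullet(\mathfrak k,M)$. For a semidirect product $\mathfrak a\ltimes\mathfrak u$, the cochain complex is the total complex of the double complex $C^\bullet(\mathfrak a,C^\bullet(\mathfrak u,M))$.

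Let $\mathsf Q=\mathsf R\ltimes\mathsf Q_u$ be a Levi decomposition of a connected linear algebraic group, and let $M$ be a finite-dimensional rational $\mathsf Q$-module. Rational cohomology and Lie algebra cohomology are related by [Ho, §5]
$$H^\bullet(\mathsf Q,M)\cong H^\bullet(\mathfrak q_u,M)^{\mathsf R},\qquad H^\bullet(\mathfrak q,M)\cong H^\bullet(\mathfrak r,\mathbb C)\otimes H^\bullet(\mathsf Q,M).\tag{3.2}$$

Now let $\mathfrak p=\mathfrak l\oplus\mathfrak u$ be parabolic. For an $\mathfrak l$-dominant character $\mu$ of $\mathbb T$, let $F_\mu$ be the irreducible $L$-module with highest weight $\mu$. If $\mu+\rho$ is regular, that is, orthogonal to no root, put
$$\operatorname{ind}\mu=\#\{\beta\in\Delta_+:\langle\mu+\rho,\beta\rangle<0\},$$
and let $\lambda(\mu)$ be the dominant character with $\lambda(\mu)+\rho\in W(\mu+\rho)$.

**Theorem 3.1** (Kostant [K, Theorems 5.7 and 5.14]). *Let $\partial$ be the differential of $C^\bullet(\mathfrak u,V_\lambda)$, and let $\Box=\partial\partial^*+\partial^*\partial$ be formed with the invariant Hermitian products.*

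1. *Up to a fixed positive normalization, $\Box$ acts on the $F_\mu$-isotypic component by the scalar $|\lambda+\rho|^2-|\mu+\rho|^2$.*
2. *The kernel of $\Box$ in degree $j$, which is isomorphic to $H^j(\mathfrak u,V_\lambda)$, is the sum of one copy of each $F_\mu$ with $\mu+\rho$ regular, $\lambda(\mu)=\lambda$ and $\operatorname{ind}\mu=j$.*

The scalar in (1) equals $\langle\lambda-\mu,\lambda+\mu+2\rho\rangle$, and $\lambda-\mu$ lies in the root lattice. It therefore belongs to a fixed discrete subgroup of $\mathbb Q$. Hence the nonzero eigenvalues of $\Box$ are bounded below by a constant $c>0$ independent of $\lambda$.

## 4. Fourier analysis

Fix $\mathfrak p$ as in Section 2.2. Let $N$ be a closed $L$-invariant subspace of $\mathscr C^\infty(G)\otimes E$, where $E$ is a finite-dimensional unitary $L$-module and $L$ acts on functions by right translation. The action of $L$ preserves every Sobolev norm.

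Let $P_\nu$ be the projection onto the vectors on which $Z$ acts by the character $\nu$. For $f\in N$, every Sobolev norm of $P_\nu f$ decreases faster than any power of $|\nu|$. Thus, for any set $\Gamma$ of characters, $\sum_{\nu\in\Gamma}P_\nu$ is a continuous $L$-equivariant projection. We denote its image by $N_\Gamma$.

**Lemma 4.1.** *Let $\mathfrak m\subset\mathfrak z_{\mathbb C}$, and let $\mathfrak a\subset\mathfrak l$ be a subalgebra containing $\mathfrak m$.*

1. *If the inequality in (DC) holds for all $\nu\in\Gamma$, then $H^\bullet(\mathfrak a,N_\Gamma)=0$.*
2. *If $\mathfrak a=\mathfrak m\oplus\mathfrak s$ and (DC) holds, the inclusion $N^L\subset N$ induces an isomorphism in $\mathfrak a$-cohomology.*

*Proof.* (1) For $\nu\in\Gamma$, choose $Y_\nu\in\mathfrak m$ with $\nu(Y_\nu)=1$ and $|Y_\nu|\le C^{-1}(1+|\nu|)^\tau$. The series $\eta=\sum_{\nu\in\Gamma}\iota_{Y_\nu}P_\nu$ converges on every cochain. Since $Y_\nu$ is central in $\mathfrak a$, Cartan's formula gives
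$$d\eta+\eta d=\sum_{\nu\in\Gamma}Y_\nu P_\nu=\mathrm{id}\quad\text{on }C^\bullet(\mathfrak a,N_\Gamma).$$

(2) By (1) we may replace $N$ by $N^Z$. Let $N'$ be the invariant complement of $N^L$ in $N^Z$. It contains no trivial $\mathfrak s$-type, so the Casimir element of $\mathfrak s$ acts on its isotypic components by scalars bounded away from zero. The Casimir element is therefore invertible on $N'$. It is also central in $U(\mathfrak a)$ with no constant term, so it acts by zero on $H^\bullet(\mathfrak a,N')$. This cohomology thus vanishes. ∎

The next lemma is the classical small-divisor construction; compare [GW] and [JJNW, §7].

**Lemma 4.2.** *Let $(\nu_n)$ be a Liouville sequence for $\mathfrak m$. Suppose that there are $h_n\in P_{\nu_n}N$ with $\|h_n\|_{L^2}=1$ and $\|h_n\|_{H^s}\le C_s(1+|\nu_n|)^s$ for all $s\geq0$. Then $H^i(\mathfrak m,N)$ is infinite-dimensional and non-Hausdorff for $1\le i\le\dim\mathfrak m$.*

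*Proof.* On cochains of weight $\nu_n$, the differential is exterior multiplication by $\xi_n=\nu_n|_{\mathfrak m}\neq0$. Since $i\le\dim\mathfrak m$, there is a unit vector $\omega_n\in\bigwedge^{i-1}\mathfrak m^*$ orthogonal to the kernel of this multiplication. For $b\in\ell^\infty$, the series
$$f_b=\sum_n b_n\,(\xi_n\wedge\omega_n)\otimes h_n$$
converges in $\mathscr C^\infty$, and its partial sums are exact.

Suppose that $f_b=du$. Then $P_{\nu_n}u-b_n\omega_n\otimes h_n$ is killed by $\xi_n\wedge$, so $\|P_{\nu_n}u\|_{L^2}\ge|b_n|$. Hence $b\in\ell^2$. The linear map $b\mapsto[f_b]$ therefore has infinite rank, and its image lies in the closure of zero. ∎

Let $\mathcal H^j\subset C^j(\mathfrak u,\mathscr C^\infty(G))$ be the space of smooth cochains killed by $\Box$. By Theorem 3.1, it is the closure of the orthogonal sum of the finite-dimensional $L$-modules
$$\mathcal H(\mu)\cong V_{\lambda(\mu)}^*\otimes F_\mu,\qquad\mu+\rho\text{ regular},\quad\operatorname{ind}\mu=j.\tag{4.1}$$
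Since $|\lambda(\mu)+\rho|=|\mu+\rho|$, we have
$$\|h\|_{H^s}\le C_s(1+|\mu|)^s\|h\|_{L^2}\qquad\text{for }h\in\mathcal H(\mu).\tag{4.2}$$

**Proposition 4.3.** *Let $\mathfrak v=\mathfrak a\oplus\mathfrak u$, where $\mathfrak a$ is any subalgebra of $\mathfrak l$. There are topological isomorphisms*
$$H^q(G,\mathfrak v)\cong\bigoplus_{i+j=q}H^i(\mathfrak a,\mathcal H^j).$$

*Proof.* On each Peter–Weyl component, let $\Pi$ be the orthogonal projection onto $\ker\Box$, and let $\eta=\partial^*\Box^{-1}(1-\Pi)$. Then $\|\Pi\|\le1$ and $\|\eta\|\le c^{-1/2}$. Both therefore extend to continuous $L$-equivariant operators on $C^\bullet(\mathfrak u,\mathscr C^\infty(G))$, and $\partial\eta+\eta\partial=1-\Pi$. This complex is thus the direct sum of $(\mathcal H^\bullet,0)$ and an equivariantly contractible complex. Now apply $C^\bullet(\mathfrak a,\cdot)$ and take the total complex. ∎

## 5. Fixed points of tori

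Sheaves and their cohomology are algebraic in this section. We call a smooth quasi-projective variety $X$ *Hodge-finite* if every $H^q(X,\Omega^p_X)$ is finite-dimensional. The following lemma uses the Koszul complex of Carrell and Lieberman [CL]. We include the proof because $X$ is not assumed to be complete.

**Lemma 5.1.** *If $\mathbb C^*$ acts on a Hodge-finite variety $X$, then the fixed locus $F$ is Hodge-finite.*

*Proof.* Let $\zeta$ be the vector field generating the action. Since $\zeta$ vanishes on $F$, restriction of forms is a morphism
$$(\Omega_X^\bullet,\iota_\zeta)\longrightarrow(\Omega_F^\bullet,0)$$
of bounded complexes of coherent sheaves with $\mathcal O_X$-linear differentials. We check on completed stalks that it is a quasi-isomorphism.

Away from $F$, the field $\zeta$ does not vanish and both complexes are exact. At a point of $F$ there are formal coordinates in which the action is linear. Then $\zeta=\sum_{i\le r}w_iz_i\,\partial/\partial z_i$ with all $w_i\ne0$, and $F=\{z_1=\dots=z_r=0\}$ is smooth. The first complex is the Koszul complex of the regular sequence $(w_iz_i)_{i\le r}$, tensored with the exterior algebra on the remaining $dz_i$. Its cohomology is $\Omega_F^\bullet$, as required.

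The hypercohomology spectral sequence now gives
$$\sum_{p,q}\dim H^q(F,\Omega^p_F)\le\sum_{p,q}\dim H^q(X,\Omega^p_X).\qquad∎$$

**Proposition 5.2.** *Let $\mathsf H\subset\mathsf G$ be a connected algebraic subgroup. If $X=\mathsf G/\mathsf H$ is Hodge-finite, then $\mathsf H$ is parabolic.*

*Proof.* Let $\mathsf S\subset\mathsf H$ be a torus. Its centralizer $\mathsf C$ in $\mathsf G$ is connected and reductive. Choose a cocharacter of $\mathsf S$ with the same centralizer, and let $F\subset X$ be its fixed locus.

For $x\in F$, taking invariants in the surjection $\mathfrak g_{\mathbb C}\to T_xX$ shows that $\operatorname{Lie}\mathsf C\to T_xF$ is onto. Every $\mathsf C$-orbit in $F$ is therefore open, and hence also closed. So $\mathsf C/(\mathsf C\cap\mathsf H)$ is a connected component of $F$. By Lemma 5.1 its ring of regular functions is finite-dimensional, and so consists of constants. Consequently,
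$$\text{if }\mathsf C/(\mathsf C\cap\mathsf H)\text{ is quasi-affine, then }\mathsf C\subset\mathsf H.\tag{5.1}$$

First let $\mathsf S$ be a maximal torus of $\mathsf H$. Then $\mathsf C\cap\mathsf H$ is a Cartan subgroup of $\mathsf H$, so it equals $\mathsf S\times\mathsf U$ with $\mathsf U$ unipotent [Bor, §12.1]. Thus $\mathsf C/(\mathsf C\cap\mathsf H)=(\mathsf C/\mathsf S)/\mathsf U$. This variety is quasi-affine: $\mathsf U$ is the stabilizer of a line in some representation of $\mathsf C/\mathsf S$, and having no characters, it is the stabilizer of a vector. By (5.1), $\mathsf C=\mathsf S\times\mathsf U$. Since $\mathsf C$ is reductive, $\mathsf C=\mathsf S$. Hence $\mathsf H$ contains a maximal torus $\mathsf T$ of $\mathsf G$.

Let $\Psi$ be the set of roots of $\mathsf T$ in $\mathfrak h$. Suppose that neither $\beta$ nor $-\beta$ belongs to $\Psi$, for some root $\beta$. Take for $\mathsf S$ the identity component of $\ker\beta$. Then $\mathsf C\cap\mathsf H$ is the centralizer of a torus in $\mathsf H$, so it is connected, and its Lie algebra is that of $\mathsf T$. Thus $\mathsf C/(\mathsf C\cap\mathsf H)=\mathsf C/\mathsf T$ is an affine surface, contradicting (5.1).

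So $\Psi$ is a closed set of roots and $\Psi\cup(-\Psi)$ is the whole root system. Such a set contains a positive system, and $\mathsf H$ is parabolic. ∎

**Proposition 5.3.** *If every $H^{p,q}(G,\mathfrak v)$ is finite-dimensional, then $\mathfrak v$ is of parabolic type.*

*Proof.* Let $\mathsf H$ be the algebraic hull of $\mathfrak v$. Call a finite-dimensional $\mathfrak h$-module $E$ *small* if $H^\bullet(\mathfrak h,V_\lambda\otimes E)=0$ for all but finitely many $\lambda$. If two terms of a short exact sequence are small, so is the third.

By (2.1) and (3.1), every $E^p_{\mathfrak v}$ is small. In the filtration (2.2), the module $E^p_{\mathfrak h}$ occurs once, and the other quotients are sums of copies of $E^i_{\mathfrak h}$ with $i<p$. By induction on $p$, every $E^p_{\mathfrak h}$ is small.

On $X=\mathsf G/\mathsf H$, the sheaf $\Omega^p_X$ is associated with the $\mathsf H$-module $E^p_{\mathfrak h}$. By [Jan, I.4.10 and I.5.12],
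$$H^q(X,\Omega^p_X)\cong H^q(\mathsf H,\mathcal O(\mathsf G)\otimes E^p_{\mathfrak h})=\bigoplus_\lambda V_\lambda^*\otimes H^q(\mathsf H,V_\lambda\otimes E^p_{\mathfrak h}).$$
By (3.2), the summands are finite-dimensional and almost all are zero. Proposition 5.2 shows that $\mathfrak h$ is parabolic. Finally, $[\mathfrak h,\mathfrak h]\subset\mathfrak v\subset\mathfrak h$. ∎

## 6. Proof of Theorem 1.1

The implication (2) ⇒ (1) is clear.

### 6.1. Sufficiency

Assume (3), and write $\mathfrak v=\mathfrak a\ltimes\mathfrak u$ with $\mathfrak a=\mathfrak m\oplus\mathfrak s$. Let $\mathscr C^\infty_0$ be the space of smooth functions of mean zero. Let $\mathscr F$ denote either $\mathscr C^\infty(G)$ or $\mathscr C_0^\infty$. For a finite-dimensional $\mathfrak p$-module $E$ with a compatible action of $L$, put
$$D^\bullet(\mathscr F,E)=C^\bullet(\mathfrak u,\mathscr F\otimes E)^L.$$
This is an exact functor of $E$, because $L$ is compact. Apply Lemma 4.1(2) to each row $C^\bullet(\mathfrak a,C^j(\mathfrak u,\mathscr F\otimes E))$ of the double complex. We obtain
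$$H^\bullet(\mathfrak v,\mathscr F\otimes E)\cong H^\bullet(\mathfrak a,\mathbb C)\otimes H^\bullet(D(\mathscr F,E)).\tag{6.1}$$

Since $\mathscr C^\infty(G)=\mathbb C\oplus\mathscr C_0^\infty$, assertion (2) follows once $D(\mathscr C_0^\infty,E^p_{\mathfrak v})$ is shown to be acyclic. By (2.2), it suffices to treat $D(\mathscr C_0^\infty,E^i_{\mathfrak p})$.

As in [Bot], the complex $D(\mathscr C^\infty(G),E^i_{\mathfrak p})$ is the Dolbeault complex of $(i,\bullet)$-forms on the flag manifold $G/L$. This manifold has a $G$-invariant Kähler metric. Its $\overline\partial$-harmonic forms are therefore $d$-harmonic, and so are invariant under the connected group $G$. Thus averaging over left translations is a projection of the complex that induces the identity in cohomology. Its kernel is $D(\mathscr C_0^\infty,E^i_{\mathfrak p})$, which is consequently acyclic. This proves (2).

For $p=0$, we have $H^{0,\bullet}(G/L)=\mathbb C$, concentrated in degree zero. So (6.1) gives
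$$H^\bullet(G,\mathfrak v)\cong H^\bullet(\mathfrak a,\mathbb C)=\textstyle\bigwedge^\bullet\mathfrak m^*\otimes H^\bullet(\mathfrak s,\mathbb C).$$

### 6.2. Necessity

In view of Proposition 5.3, the implication (1) ⇒ (3) follows from the next statement.

**Proposition 6.1.** *If $\mathfrak v$ is of parabolic type and (DC) fails, then $H^{0,\bullet}(G,\mathfrak v)$ is infinite-dimensional.*

*Proof.* The space $N^j=(\mathcal H^j)^{\mathfrak s}$ is a direct summand of the $L$-module $\mathcal H^j$, and
$$H^\bullet(\mathfrak m\oplus\mathfrak s,N^j)=H^\bullet(\mathfrak m,N^j)\otimes H^\bullet(\mathfrak s,\mathbb C).$$
By Proposition 4.3, it suffices to find $j$ for which $H^\bullet(\mathfrak m,N^j)$ is infinite-dimensional.

By Section 2.2, there are distinct characters $\nu_n$ of $Z$ that either all vanish on $\mathfrak m$ or form a Liouville sequence. Let $e_1$ be the order of $Z\cap[L,L]$, so that $e_1\nu_n$ extends to a character of $L$. Choose an integer $e_2>\max_{\beta\in\Delta}|\langle\rho,\beta^\vee\rangle|$, and let $\mu_n$ be $e_2$ times this extension. Then $\langle\mu_n,\beta^\vee\rangle\in e_2\mathbb Z$ for every root $\beta$, so $\mu_n+\rho$ is regular.

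After passing to a subsequence, $\operatorname{ind}\mu_n=j$ is constant. Choose unit vectors $h_n\in\mathcal H(\mu_n)\subset N^j$. If the $\nu_n$ vanish on $\mathfrak m$, the $h_n$ are linearly independent elements of $H^0(\mathfrak m,N^j)$. Otherwise $(e_1e_2\nu_n)$ is a Liouville sequence, and Lemma 4.2 applies by (4.2). ∎

This proves Theorem 1.1. For Corollary 1.2, note that the symbol of the differential at a real covector $\xi\neq0$ is exterior multiplication by $i\xi|_{\mathfrak v}$. This covector is nonzero when $\mathfrak v$ is elliptic, so all the complexes are elliptic and (1) holds. The description of elliptic structures follows because, in parabolic type,
$$\mathfrak v+\overline{\mathfrak v}=(\mathfrak m+\overline{\mathfrak m})\oplus\mathfrak s\oplus\mathfrak u\oplus\overline{\mathfrak u}.$$

## 7. Proof of Theorem 1.3

Part (a) is contained in Theorem 1.1.

### 7.1. Structures of type CR0

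Here $\mathfrak p$ is a Borel subalgebra, $L=Z=\mathbb T$ and $\mathfrak a=\mathfrak m$. The kernel of the restriction map $i\mathfrak t^*\to\mathfrak m^*$ is $\mathbb R\theta$. Hence $\|\mu|_{\mathfrak m}\|$ is comparable to $\operatorname{dist}(\mu,\mathbb R\theta)$.

For $\varepsilon>0$, let $\Gamma$ be the set of characters at distance less than $\varepsilon$ from $\mathbb R\theta$. By Proposition 4.3 and Lemma 4.1(1),
$$H^q(G,\mathfrak v)\cong\bigoplus_{i+j=q}H^i(\mathfrak m,\mathcal H^j_\Gamma).\tag{7.1}$$

Take $\varepsilon$ so small that, for $\mu\in\Gamma$, the integer $\langle\mu,\beta^\vee\rangle$ is zero for every root $\beta\perp\theta$. Write $\mu=r\theta+\mu'$ with $\mu'\perp\theta$, and let $\beta\in\Delta_+$. If $\beta\perp\theta$, then $\langle\mu+\rho,\beta\rangle>0$. Otherwise $\langle\mu+\rho,\beta\rangle$ has the sign of $r\langle\theta,\beta\rangle$ once $|r|$ is large. So, for all but finitely many $\mu\in\Gamma$,
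$$\mu+\rho\text{ is regular},\qquad\operatorname{ind}\mu=\begin{cases}q_-&\text{if }r>0,\\ q_+&\text{if }r<0.\end{cases}\tag{7.2}$$

In case (b), the image of the character lattice in $i\mathfrak t^*/\mathbb R\theta$ is discrete. For small $\varepsilon$, the set $\Gamma$ is therefore the infinite cyclic group of characters in $\mathbb R\theta$. Then $\mathfrak m$ acts trivially on $\mathcal H^j_\Gamma$, and (7.1) becomes
$$H^q(G,\mathfrak v)\cong\bigoplus_{i+j=q}\textstyle\bigwedge^i\mathfrak m^*\otimes\mathcal H^j_\Gamma.$$
These spaces are Hausdorff. By (4.1) and (7.2), $\mathcal H^j_\Gamma$ is infinite-dimensional exactly for $j\in\{q_+,q_-\}$. This proves (b).

In case (c), the line $\mathbb R\theta$ contains no nontrivial character, so $m\ge1$. We can shrink $\varepsilon$ until (7.2) holds for every nonzero $\mu\in\Gamma$. Let $\Gamma_\pm=\{\mu\in\Gamma:\pm r>0\}$. The weight $0$ contributes only the constants, so
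$$H^q(G,\mathfrak v)\cong\textstyle\bigwedge^q\mathfrak m^*\oplus H^{q-q_-}(\mathfrak m,\mathcal H^{q_-}_{\Gamma_+})\oplus H^{q-q_+}(\mathfrak m,\mathcal H^{q_+}_{\Gamma_-}).$$
The last two modules have no $\mathfrak m$-invariants, since none of their weights vanishes on $\mathfrak m$. As (DC) fails, there is a Liouville sequence. Changing signs, we obtain one in each of $\Gamma_+$ and $\Gamma_-$. Lemma 4.2 and (4.2) show that both modules have infinite-dimensional, non-Hausdorff cohomology in degrees $1,\dots,m$. This proves (c).

### 7.2. Structures of type CR1

Let $\mathfrak p$ be the parabolic subalgebra with $\mathfrak l=\mathfrak t_{\mathbb C}\oplus\mathfrak g_\alpha\oplus\mathfrak g_{-\alpha}$. Then $\mathfrak z_{\mathbb C}=\ker\alpha=\mathfrak m\oplus\overline{\mathfrak m}$. We have $\mathfrak v=\mathfrak a\oplus\mathfrak u$, where $\mathfrak a=\mathfrak m\oplus\mathbb Cy$ is abelian and $y=t+x$.

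Here $\|\nu|_{\mathfrak m}\|$ is comparable to $|\nu|$ for characters of $Z$. By Lemma 4.1(1), we may replace $\mathcal H^j$ by $N^j=(\mathcal H^j)^Z$ in Proposition 4.3. Since $\mathfrak m$ acts trivially on $N^j$,
$$H^i(\mathfrak a,N^j)\cong\big(\textstyle\bigwedge^i\mathfrak m^*\otimes\ker y|_{N^j}\big)\oplus\big(\bigwedge^{i-1}\mathfrak m^*\otimes\operatorname{coker}y|_{N^j}\big).\tag{7.3}$$

The summands (4.1) lying in $N^j$ are those with $\mu=r\alpha$, $r\ge0$. For large $r$, the weight $r\alpha+\rho$ is regular and $\operatorname{ind}(r\alpha)=q_\alpha$. Hence $N^j$ is finite-dimensional for $j\ne q_\alpha$.

For every large integer $r$, the module $\mathcal H(r\alpha)$ is a direct summand of $N^{q_\alpha}$. In a weight basis of $F_{r\alpha}$, the element $y$ is triangular with diagonal entries $k\alpha(t)$, $-r\le k\le r$. One of these is zero. So $y$ has nonzero kernel and cokernel on each such summand, and both are infinite-dimensional on $N^{q_\alpha}$. By (7.3), $H^i(\mathfrak a,N^{q_\alpha})$ is infinite-dimensional exactly for $0\le i\le m+1$. This proves (d). ∎

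*Example 7.1.* Let $G=\mathrm{SU}(2)^5$, with positive roots $\alpha_1,\dots,\alpha_5$. Take a CR0 structure with $\theta=\alpha_1+\alpha_2+\alpha_3-\alpha_4-\alpha_5$. Then $m=2$, $q_+=3$ and $q_-=2$, so $I=\{2,3,4,5\}$. Thus (DC) fails, although $H^0$ and $H^1$ are finite-dimensional.

The argument for the CR0 converse in [JJNW, §7] would make one of these two spaces infinite-dimensional. It moves the small divisors into the dominant chamber by an element of $W$, but that element also moves $\Delta_+$. The converse stated there is nevertheless true, by Theorem 1.3.

## 8. Proof of Theorem 1.4

Assume that $H^{0,\bullet}(G,\mathfrak v)$ is finite-dimensional. By Proposition 6.1, it suffices to show that $\mathfrak v$ is of parabolic type.

### 8.1. Case (A)

By (2.1) and (3.1), there is a finite set $\Sigma$ such that
$$H^\bullet(\mathfrak q,V_\lambda\otimes F)=0\quad\text{for all }\lambda\notin\Sigma\text{ and all }\mathfrak q/\mathfrak v\text{-modules }F.\tag{8.1}$$

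We first show that $\mathsf Q$ is parabolic. Put $e_\lambda=\sum_j(-1)^j\dim H^j(\mathsf Q,V_\lambda)$. By (3.2) and (8.1), $e_\lambda=0$ for $\lambda\notin\Sigma$. By (3.2) and the positivity of the weights, $e_0=1$.

These numbers do not change if $\mathsf Q$ is conjugated in $\mathsf G$. For this step we may therefore assume that $\mathsf Q$ has a Borel subgroup $\mathsf S\ltimes\mathsf U$ such that $\mathsf S$ is the complexification of a torus $S\subset\mathbb T$ and $\operatorname{Lie}\mathsf U\subset\bigoplus_{\beta\in\Delta_+}\mathfrak g_\beta$. Let $\Psi$ be the list of weights of $S$ on $\operatorname{Lie}\mathsf U$, and let $\chi_\lambda$ be the character of $V_\lambda$. By (3.2) and Weyl's formulas for a Levi factor of $\mathsf Q$,
$$e_\lambda=\int_S\chi_\lambda\,\phi\,ds,\qquad\phi=\prod_{\beta\in\Psi}(1-e^{-\beta}).$$
Comparing Fourier coefficients, we see that the central measure
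$$f\longmapsto\int_G\int_Sf(gsg^{-1})\,\phi(s)\,ds\,dg$$
has the nonzero smooth density $\Phi=\sum_{\lambda\in\Sigma}e_\lambda\overline{\chi_\lambda}$. This measure is carried by the image of $G/\mathbb T\times S$, which is a null set unless $S=\mathbb T$. So $S=\mathbb T$ and $\Psi\subset\Delta_+$. Weyl's integration formula now gives
$$\sum_{w\in W}w\phi=\Phi|_{\mathbb T}\cdot\prod_{\beta\in\Delta}(1-e^\beta).$$

Grade trigonometric polynomials by $\deg e^\mu=\langle\mu,\rho\rangle$. The nonzero $W$-invariant polynomial $\Phi|_{\mathbb T}$ has top degree at least $0$. So the right side has top degree at least $\langle2\rho,\rho\rangle$. Every exponent on the left is a sum of at most $|\Psi|$ distinct roots, and such a sum reaches that degree only if it contains all positive roots. Hence $\Psi=\Delta_+$, and $\mathsf Q$ is parabolic.

We now use the notation of Section 2.2 for $\mathfrak p=\mathfrak q$. The hull $\mathsf H$ is normal in $\mathsf Q$. Suppose that $\mathsf Q/\mathsf H$ is not unipotent. Then it has an irreducible representation $F_\mu$ with $\mu\ne0$, and every $F_{k\mu}\subset F_\mu^{\otimes k}$ is also trivial on $\mathsf H$. For large $k$, the weight $k\mu+\rho$ is regular. Theorem 3.1 and (3.2) then give
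$$H^\bullet(\mathfrak q,V_{\lambda(k\mu)}\otimes F_{k\mu}^*)\ne0.$$
Since $|\lambda(k\mu)|\to\infty$, this contradicts (8.1).

So $\mathsf Q/\mathsf H$ is unipotent, and $\mathfrak t_{\mathbb C}\subset\mathfrak h$. As $\mathfrak h$ is an ideal, it contains $\mathfrak t_{\mathbb C}+[\mathfrak t_{\mathbb C},\mathfrak q]=\mathfrak q$. Thus $\mathfrak h$ is parabolic, and $\mathfrak v$ is of parabolic type.

### 8.2. Case (B)

We assume that $G$ is nontrivial and derive a contradiction. Here $\mathfrak h$ is a CR structure, and $H^\bullet(G,\mathfrak h)$ is finite-dimensional by (3.1). In particular, this cohomology is Hausdorff and $\mathfrak h\neq0$.

Embed $X=\mathsf G/\mathsf H$ equivariantly in the projective space of a representation, and let $M\subset X$ be the $G$-orbit of the base point. The map $G\to M$ is a finite covering that trivializes $\mathcal O(1)$. So $c_1(\mathcal O(1)|_M)$ is torsion, and $M$ contains no projective variety of positive dimension.

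In fact $M$ contains no connected complex submanifold $Y_0$ of positive dimension. We use the standard polarization argument; compare [DF]. Orbits of compact linear groups are real algebraic, so $M$ is cut out by bihomogeneous polynomials $f(z,\overline z)$. If they vanish on $Y_0$, then $f(z,\overline w)=0$ for all $z,w\in Y_0$, and hence for all $z,w$ in the Zariski closure $Y$ of $Y_0$. This gives $Y\subset M$, which is impossible.

In particular $M$ is not open in $X$, so $D=(\mathfrak h+\overline{\mathfrak h})\cap\mathfrak g$ is a proper subspace of $\mathfrak g$. Let $D^\perp\subset\mathfrak g^*$ be its annihilator. By [BHN, Theorem 1], if the Levi form of a CR manifold is nondegenerate at one characteristic covector, then some $H^{0,q}$ is infinite-dimensional or non-Hausdorff. Hence the form $\xi([\cdot,\cdot])$ on $D$ has a nonzero kernel $K_\xi$ for every $\xi\in D^\perp$. This kernel is invariant under the complex structure of $D$.

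The symplectic form of $T^*G$ restricts on $G\times D^\perp$ to the closed form
$$\omega_{(g,\xi)}\big((U,\eta),(U',\eta')\big)=\eta(U')-\eta'(U)-\xi([U,U']).$$
Its kernel consists of the pairs $(U,\xi([U,\cdot]))$ with $U\in K_\xi$. On the open set where $\omega$ has maximal rank, this kernel is integrable. A small piece of a leaf maps to a positive-dimensional submanifold of $M$ whose tangent spaces are complex subspaces of $TX$. This is a complex submanifold, and we have reached a contradiction. ∎
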